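\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\eval}{\mathsf{EVAL}}
\newcommand{\csp}{\#\mathsf{CSP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{(\mathcal{O})}
\newcommand{\cN}{(\mathcal{N})}
\newcommand{\cG}{(\mathcal{G})}
\newcommand{\cQ}{(\mathcal{Q})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Graph Homomorphisms with Complex Values:\\ A Short Proof of the Dichotomy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric $m\times m$ matrix $\bA$ assigns to every undirected graph $G=(V,E)$ the number
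\[
Z_\bA(G)=\sum_{\xi:V\to[m]}\ \prod_{uv\in E}A(\xi(u),\xi(v)).
\]
Cai, Chen and Lu proved that, for every $\bA$ with algebraic complex entries, this function is computable in polynomial time or is \#P-hard, and that the two cases can be told apart in polynomial time. We give a short, self-contained proof of both statements, with an explicit criterion. The only hardness result we import is that of counting independent sets in bipartite graphs; in particular, the dichotomy of Bulatov and Grohe is not assumed. The hardness proof applies one orthogonality test to three small gadgets. It needs no purification, no pinning lemma and no universal algebra, and it treats bipartite and non-bipartite matrices together.
\end{abstract}

\section*{Index of Conditions and Problem Definitions}
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\cO$ & Section \ref{sec:orth} & $\cQ$ & Section \ref{sec:step3}\\
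$\cN$ & Section \ref{sec:step1} & $\eval(\bA)$ and $\csp(\cF)$ & Section \ref{sec:problems}\\
$\cG$ & Section \ref{sec:step2} & Available functions & Section \ref{sec:avail}
\end{tabular}
\end{center}

\section{Introduction}

A homomorphism from one graph to another is a map between their vertex sets that carries edges to edges. If the edges of the target are weighted by a symmetric $m\times m$ matrix $\bA$, then the weighted number of homomorphisms from $G=(V,E)$ is the \emph{partition function}
\begin{equation}\label{eq:Z}
Z_\bA(G)=\sum_{\xi:V\to[m]}\ \prod_{uv\in E}A(\xi(u),\xi(v)).
\end{equation}
For example, $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ gives the number of independent sets of $G$, which is \#P-hard to compute. The Hadamard matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ gives a quadratic exponential sum over $\mathbb Z_2$, and cancellation makes this sum easy.

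Hell and Ne\v{s}et\v{r}il \cite{HN} classified the complexity of deciding whether a homomorphism to a fixed graph exists. The counting problem was then classified in four stages: by Dyer and Greenhill \cite{DG} for $\{0,1\}$-matrices, by Bulatov and Grohe \cite{BG} for non-negative matrices, by Goldberg, Grohe, Jerrum and Thurley \cite{GGJT} for real matrices, and by Cai, Chen and Lu \cite{CCL} for complex matrices. The last of these papers takes the theorem of Bulatov and Grohe as its starting point and is over a hundred pages long. Our purpose is to give a short proof of its two main results.

\begin{theorem}[Main Dichotomy \cite{CCL}]\label{thm:main}
For every symmetric matrix $\bA$ with algebraic complex entries, $Z_\bA(\cdot)$ is computable in polynomial time or is \#P-hard.
\end{theorem}

As in \cite{CCL}, input graphs may have parallel edges, the algorithm also accepts loops, and hardness holds for graphs without loops. The dividing line is explicit. It consists of three conditions $\cN$, $\cG$ and $\cQ$, stated in Section \ref{sec:outline}.

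\begin{theorem}[Polynomial-Time Decidability \cite{CCL}]\label{thm:decide}
Which case of Theorem \ref{thm:main} applies can be decided in time polynomial in the description of $\bA$.
\end{theorem}

Apart from elementary algebra, our proof uses one external fact: counting the independent sets of a bipartite graph is \#P-hard \cite{PB}. The dichotomies for $\{0,1\}$, non-negative and real matrices are therefore reproved along the way.

\subsection*{Recent Developments}

Other proofs of the $\{0,1\}$ case and of the non-negative case can be found in \cite{CCD} and \cite{GT}. For complex weights, later work has moved to larger classes of problems. Cai and Chen \cite{CC} proved a dichotomy for all complex-weighted counting constraint satisfaction problems. Their proof uses the theorem of Bulatov and Grohe, purification, and the theory of Mal'tsev polymorphisms. Liu and Meng \cite{LM} showed that one of their three conditions, Block Orthogonality, implies the other two and is decidable. Zhou \cite{Zhou} has announced a dichotomy for complex Holant problems on every finite domain; see also \cite{Framework,Entropy}. The criteria of \cite{CC,LM,Zhou} cover $Z_\bA$, but they quantify over all gadgets, and these papers do not give a polynomial-time test when $m$ is part of the input.

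Many ingredients of our proof are known. Interpolation by repeating constraints goes back at least to \cite{DG} and is used in \cite{BG,GGJT,CCL,CC}. Its use for conjugating selected constraints appears in \cite[Theorem 4.37]{Framework}, and general multiplicative substitutions appear in \cite[Section 2.2]{Zhou}. The principle that any two rows of any gadget must be dependent or orthogonal is due to Cai and Chen \cite{CC}, who drew it from \cite{GGJT,CCL}. Our direct proof of it adapts the reduction of Provan and Ball \cite{PB} from independent sets to minimum cuts. The group condition and the quadratic weights on cosets were discovered in \cite{GGJT,CCL}. Lemma \ref{lem:quad} is a form of the description of stabilizer states over finite Abelian groups \cite[Theorem 8]{BV}, and a similar passage from orthogonality to stabilizer states is made for Holant problems in \cite{Entropy}. Quadratic exponential sums were evaluated in \cite{CCL,CCLL}; the recursion we use for them is the one in \cite[Lemma 2.8]{Zhou}. Lemma \ref{lem:finite} is a one-parameter relative of the identity test in \cite{LM}.

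Our contribution is the route through these ideas. We prove the orthogonality principle directly. We use a four-cycle to remove the vertex weights from all later gadgets. Finally, we state the criterion in terms of power sums, which never have to be split by magnitude or by phase.

\subsection*{Organization}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:high} describes the argument informally. Section \ref{sec:reductions} contains all the reductions. Section \ref{sec:outline} states the criterion and four theorems that together give Theorem \ref{thm:main}. These are proved in Sections \ref{sec:proof12}--\ref{sec:tract}, and Theorem \ref{thm:decide} is proved in Section \ref{sec:decide}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[m]=\{1,\ldots,m\}$ and treat vectors and matrices as functions of their indices. The inner product is $\ip{f}{g}=\sum_x f(x)\overline{g(x)}$. Products $fg$, conjugates $\overline f$ and reciprocals $f^{-1}$ of functions are always taken \emph{entrywise}, with the convention $0^{-1}=0$. The \emph{rows} of a function $F$ on $[m]^{k+1}$ are the vectors $F_\xx=F(\xx,\cdot)$, where $\xx\in[m]^k$.

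Finite Abelian groups are written additively. A \emph{character} is a homomorphism to $\mathbb C^\times$, and a \emph{bicharacter} is a function of two arguments that is a character in each. The characters of a finite Abelian group $\Gamma$ form an orthogonal basis of $\mathbb C^\Gamma$.

\subsection{Model of Computation}

We use the model of \cite{CCL}. The entries of $\bA$ lie in a number field $\mathbb Q(\alpha)$, where $\alpha$ is given by its minimal polynomial and an approximation that isolates it. Elements of the field are written in the basis $1,\alpha,\alpha^2,\ldots$ with rational coefficients. These data are constants in Theorem \ref{thm:main} and form the input in Theorem \ref{thm:decide}.

The symbol $\le$ denotes polynomial-time Turing reducibility. Each reduction below involves finitely many fixed algebraic numbers, so it runs in a fixed finite extension of $\mathbb Q(\alpha)$. In such a field, arithmetic and the solution of linear systems take polynomial time.

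\subsection{Definitions of $\eval(\bA)$ and $\csp(\cF)$}\label{sec:problems}

$\eval(\bA)$ is the problem of computing (\ref{eq:Z}) from $G$. A loop at $v$ contributes the factor $A(\xi(v),\xi(v))$ and adds $2$ to $\deg v$.

Let $\cF$ be a finite set of algebraic-valued functions, each defined on some $[m]^k$ with $k\ge1$. An instance of $\csp(\cF)$ consists of variables ranging over $[m]$ and a multiset of \emph{constraints}. Each constraint is a function from $\cF$ applied to a tuple of \emph{distinct} variables. The \emph{value} of the instance, which is to be computed, is the sum over all assignments of the product of the constraints. Thus $\csp(\{A\})$ is $\eval(\bA)$ restricted to graphs without loops. All our hardness statements about $\eval(\bA)$ are proved for this restriction.

\subsection{Basic \#P-Hardness}

\begin{theorem}[Provan and Ball \cite{PB}]\label{thm:PB}
It is \#P-hard to compute the number of independent sets of a given bipartite graph.
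\end{theorem}

\section{A High Level Description of the Proof}\label{sec:high}

A graph gadget can add and multiply, but it cannot conjugate. The proof in \cite{CCL} therefore first makes all phases roots of unity, and then conjugates by taking high powers. These powers also change the magnitudes and the vertex weights, and much of that proof is spent controlling the changes. We instead interpolate on selected constraints only. This lets us use the conjugate and the reciprocal of any gadget inside further gadgets.

In particular, the squared cosine of the angle between two rows of a gadget is again a gadget. It defines a spin system in which equal spins have weight $1$ and unequal spins have smaller weight. If some weight lies strictly between $0$ and $1$, then the heaviest assignments that separate two terminals are minimum cuts, and these are hard to count. So we may assume that any two rows of any gadget are linearly dependent or orthogonal. This is a statement about individual rows, so we may hold part of the row index constant when we apply it. That is why no pinning lemma is needed.

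We apply the test three times. The first application shows that each block of $\bA$ has no zero entry. A four-cycle with two reciprocal edges then gives a copy $\bH$ of the block, rescaled to have a row and a column of ones. The second application, to products of two rows of $\bH$, shows that the rows form a group. Now $Z_\bA$ becomes a sum over this group, with a bicharacter on each edge and a weight $P_d$ on each vertex of degree $d$. The third application compares $P_d$ with its translates multiplied by characters, and shows that $P_d$ is quadratic on a coset. What remains is a quadratic exponential sum, which we evaluate by passing to smaller and smaller subgroups.

\section{Interpolation and Preliminary Reductions}\label{sec:reductions}

\subsection{Available Functions}\label{sec:avail}

Suppose some constraints of an instance are \emph{marked}. For an assignment $\xi$, let $\mu(\xi)$ be the product of the marked constraints and $\nu(\xi)$ the product of the others. Put
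\[
c_\tau=\sum_{\xi:\ \mu(\xi)=\tau}\nu(\xi).
\]

\begin{lemma}[Interpolation Lemma]\label{lem:interp}
Fix $\cF$. Given a marked instance and an oracle for $\csp(\cF)$, one can list in polynomial time all pairs $(\tau,c_\tau)$ with $\tau\ne0$ and $c_\tau\ne0$.
\end{lemma}

\begin{proof}
Suppose $n$ constraints are marked and the functions in $\cF$ take $k$ distinct nonzero values. The set $T$ of products of $n$ such values has at most $(n+1)^k$ elements, and it contains every nonzero value of $\mu$. Repeating each marked constraint $j$ times gives an instance of value $\sum_{\tau\in T}c_\tau\tau^j$. For $j=1,\ldots,|T|$ these equations form an invertible Vandermonde system, whose entries have polynomial length.
\end{proof}

\begin{definition}
The \emph{available} functions are the smallest family that contains $A$ and is closed under the following two rules.
\begin{enumerate}
\item \emph{Gadgets.} Take a product of constraints made from available functions, and sum over some of the variables. The result, as a function of the remaining variables (at least one, in any order), is available.
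\item \emph{Entrywise maps.} If $f$ is available, so are $\overline f$ and $f^{-1}$. If moreover all values of $f$ lie in the interval $[0,1]$, then the integer part $\lfloor f\rfloor$ is available.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:avail}
If $\cF$ is a finite set of available functions, then $\csp(\cF)\le\csp(\{A\})$.
\end{lemma}

\begin{proof}
There is a sequence $f_0=A,f_1,\ldots,f_r$ that contains $\cF$ and in which each later term comes from earlier ones by one rule. As $r$ is a constant, it suffices to reduce $\csp(\{f_0,\ldots,f_i\})$ to $\csp(\{f_0,\ldots,f_{i-1}\})$.

If $f_i$ is a gadget, replace each of its occurrences by a copy of the gadget with fresh summation variables. Each constraint still has distinct variables, and the value is unchanged.

Otherwise $f_i=\varphi(f)$ for an earlier $f$. In all three cases $\varphi$ fixes $0$ and $1$ and is multiplicative on its domain, which is $\mathbb C$ or $[0,1]$. Replace each occurrence of $f_i$ by a marked occurrence of $f$. The value of the original instance is $\sum c_\tau\varphi(\tau)$, summed over the pairs listed by Lemma \ref{lem:interp}.
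\end{proof}

\subsection{The Orthogonality Lemma}\label{sec:orth}

\begin{lemma}[Orthogonality Lemma]\label{lem:orth}
Either $\eval(\bA)$ is \#P-hard or $\bA$ satisfies the following condition:
\begin{itemize}
\item[$\cO$] Any two rows of any available function are linearly dependent or orthogonal.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose an available function $F$ on $[m]^{k+1}$ violates $\cO$. The inner product $\ip{F_\xx}{F_{\xx'}}$ and the squared norm $\|F_\xx\|^2$ are gadgets in $F$ and $\overline F$. Hence
\[
C(\xx,\xx')=\big|\ip{F_\xx}{F_{\xx'}}\big|^2\cdot\|F_\xx\|^{-2}\cdot\|F_{\xx'}\|^{-2}
\]
is available. By Cauchy--Schwarz, $0\le C\le1$, and $C=1$ exactly when the two rows are nonzero and span the same line. So the following functions are available too:
\[
J=\lfloor C\rfloor\qquad\text{and}\qquad w(\xx)=\Big(\sum_{\xx'}J(\xx,\xx')\Big)^{-1}.
\]
Let $\Lambda$ be the set of lines spanned by the nonzero rows of $F$. The function $w$ vanishes on the indices of zero rows, and it sums to $1$ over the indices of the rows spanning any one line. On nonzero rows, $C$ and $J$ depend only on the lines. Therefore a $k$-tuple of variables carrying one unmarked constraint $w$ acts as a single variable ranging over $\Lambda$, and $J$ is equality on $\Lambda$.

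Let $\lambda$ be the largest value of $C$ on a pair of distinct lines, and let $\kappa\ge1$ be the number of ordered pairs that attain it. Since $F$ violates $\cO$, we have $0<\lambda<1$.

Let $G$ be a bipartite graph with sides $U,V$ and $n\ge1$ edges. We may assume it has no isolated vertex, as each of these only doubles the number of independent sets. Take one variable over $\Lambda$ for each vertex, and two more, $s$ and $t$. For each edge $uv$, with $u\in U$ and $v\in V$, add a path of three marked constraints
\[
C(s,u)\,C(u,v)\,C(v,t).
\]
Call an assignment $\sigma:U\cup V\cup\{s,t\}\to\Lambda$ \emph{tight} if $\sigma(s)\ne\sigma(t)$ and the marked product is $\lambda^n$. The number of tight assignments is $c_{\lambda^n}$ for this instance, minus $c_{\lambda^n}$ for the same instance with an additional unmarked constraint $J(s,t)$. By Lemmas \ref{lem:interp} and \ref{lem:avail}, it can be computed with an oracle for $\csp(\{A\})$.

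Fix $\sigma(s)=i$ and $\sigma(t)=j$ with $i\ne j$. Along each of the $n$ paths the value of $\sigma$ changes at least once, and each change contributes a factor at most $\lambda<1$. So $\sigma$ is tight if and only if it changes exactly once along each path and $C(i,j)=\lambda$. Changing exactly once along each path means that
\[
(\sigma(u),\sigma(v))\in\{(i,i),(i,j),(j,j)\}\qquad\text{for every edge }uv.
\]
Such assignments correspond bijectively to the independent sets of $G$, through
\[
\sigma\mapsto\{u\in U:\sigma(u)=j\}\cup\{v\in V:\sigma(v)=i\}.
\]
The number of tight assignments is thus $\kappa$ times the number of independent sets, and Theorem \ref{thm:PB} finishes the proof.
\end{proof}

\section{Proof Outline}\label{sec:outline}

The \emph{graph of} $\bA$ has vertex set $[m]$, with an edge $xy$ (a loop if $x=y$) whenever $A(x,y)\ne0$. Each of its connected components that has an edge gives one or two \emph{blocks}. A non-bipartite component with vertex set $X$ gives the block $(X,X)$. A bipartite component with sides $X$ and $Y$ gives the blocks $(X,Y)$ and $(Y,X)$.

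Choose, once and for all, a base point in each set that occurs in a block. When a block $(X,Y)$ is under discussion, $x_0$ and $y_0$ denote the base points of $X$ and $Y$. In particular, $x_0=y_0$ if $X=Y$.

\subsection{Step 1: Normalization of the Blocks}\label{sec:step1}

\begin{theorem}\label{thm:N}
Either $\eval(\bA)$ is \#P-hard or $\bA$ satisfies the following condition:
\begin{itemize}
\item[$\cN$] For every block $(X,Y)$, the matrix $\bA$ has no zero entry on $X\times Y$.
\end{itemize}
\end{theorem}

Assuming $\cN$, the \emph{normalized matrix} $\bH$ of the block $(X,Y)$ is the $X\times Y$ matrix with entries
\begin{equation}\label{eq:H}
H(x,y)=A(x,y)\,A(x_0,y_0)\,A(x,y_0)^{-1}A(x_0,y)^{-1}.
\end{equation}
Its row $x_0$ and its column $y_0$ consist of ones. The normalized matrix of $(Y,X)$ is $\bH^T$.

\subsection{Step 2: The Group Condition}\label{sec:step2}

\begin{theorem}\label{thm:G}
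Suppose $\bA$ satisfies $\cN$. Then either $\eval(\bA)$ is \#P-hard or $\bA$ satisfies the following condition:
\begin{itemize}
\item[$\cG$] For every block, the entrywise product of any two rows of $\bH$, equal or not, is a row of $\bH$.
\end{itemize}
\end{theorem}

Assume $\cN$ and $\cG$. The set $\Gamma_X$ of distinct rows of $\bH$ is a finite subset of $(\mathbb C^\times)^Y$ closed under products. It is therefore an Abelian group, and the entries of $\bH$ are roots of unity. We write $\Gamma_X$ additively and let $\pi(x)\in\Gamma_X$ be the row with index $x\in X$. In the same way, the block $(Y,X)$ gives the group $\Gamma_Y$ of distinct columns of $\bH$, and $\pi(y)\in\Gamma_Y$ is the column with index $y\in Y$. The formula
\begin{equation}\label{eq:beta}
\beta(\pi(x),\pi(y))=H(x,y)
\end{equation}
defines a bicharacter $\beta$ on $\Gamma_X\times\Gamma_Y$. Distinct elements of either group give distinct characters of the other. Hence $|\Gamma_X|=|\Gamma_Y|$, and
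\begin{equation}\label{eq:allchars}
\text{every character of $\Gamma_X$ equals $\beta(\cdot,\pi(y))$ for some $y\in Y$.}
\end{equation}

\subsection{Step 3: Quadratic Structure}\label{sec:step3}

\begin{definition}\label{def:quad}
A \emph{quadratic phase} on a finite Abelian group $L$ is a function $q:L\to\mathbb C^\times$ such that
\[
b(z,z')=\frac{q(z+z')}{q(z)\,q(z')}
\]
is a bicharacter. A function $f$ on a finite Abelian group $\Gamma$ is \emph{quadratic} if $f=0$, or if its support is a coset $s+L$ of a subgroup $L$ and $z\mapsto f(s+z)/f(s)$ is a quadratic phase on $L$.
\end{definition}

Replacing $s$ by $s+a$, with $a\in L$, multiplies the phase by the character $b(\cdot,a)$. So the choice of $s$ does not matter. If $NL=0$ for an integer $N\ge1$, then $b^N=1$ and $1=q(0)=q(Nz)=q(z)^Nb(z,z)^{N(N-1)/2}$. Hence $q^{2N}=1$.

For a block $(X,Y)$ and an integer $d\ge1$, define the \emph{power sum} $P_{X,d}:\Gamma_X\to\mathbb C$ by
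\begin{equation}\label{eq:P}
P_{X,d}(g)=\sum_{x\in X:\ \pi(x)=g}A(x,y_0)^d.
\end{equation}

\begin{theorem}\label{thm:Q}
Suppose $\bA$ satisfies $\cN$ and $\cG$. Then either $\eval(\bA)$ is \#P-hard or $\bA$ satisfies the following condition:
\begin{itemize}
\item[$\cQ$] For every block $(X,Y)$ and every $d\ge1$, the function $P_{X,d}$ is quadratic.
\end{itemize}
\end{theorem}

\subsection{Tractability}

\begin{theorem}\label{thm:tract}
If $\bA$ satisfies $\cN$, $\cG$ and $\cQ$, then $\eval(\bA)$ has a polynomial-time algorithm.
\end{theorem}

Theorems \ref{thm:N}--\ref{thm:tract} give Theorem \ref{thm:main}: the problem is in polynomial time when the three conditions hold, and it is \#P-hard when one of them fails.

Here are two examples. If $\bA$ is non-negative, then $\cN$ and $\cG$ say that every $\bH$ is defined and consists of ones, and $\cQ$ is then automatic. This is the rank-one criterion of Bulatov and Grohe. If $\bA=\left(\begin{smallmatrix}1&t\\t&-t^2\end{smallmatrix}\right)$ with $t\ne0$ and base point $1$, then $\bH$ is the Hadamard matrix, the group is $\mathbb Z_2$, and the power sums are $(1,t^d)$. The criterion becomes $t^4=1$.

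\section{Proofs of Theorem \ref{thm:N} and Theorem \ref{thm:G}}\label{sec:proof12}

By the Orthogonality Lemma we may assume $\cO$ in this section and the next. Fix a block $(X,Y)$.

\begin{proof}[Proof of Theorem \ref{thm:N}]
The function $A(x,y)A(x,y)^{-1}$ is available. It is the $0$-$1$ adjacency matrix of the graph of $\bA$. If two vertices have a common neighbor, their rows are not orthogonal, so by $\cO$ they are equal. Any two vertices of $X$ are joined by a walk of even length. (In a non-bipartite component, a detour around an odd closed walk corrects the parity.) Hence all vertices of $X$ have the same neighborhood. Every vertex of $Y$ has a neighbor in $X$, so this neighborhood is $Y$.
\end{proof}

The right-hand side of (\ref{eq:H}) is an available function of four variables $x,y,x_0,y_0$. When the last two take the base points as values, it equals $\bH$ on $X\times Y$ and vanishes elsewhere, because the neighborhoods of $y_0$ and $x_0$ are $X$ and $Y$. We write $H$ also for this extension by zero.

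We may now apply $\cO$ to any gadget built from $H$, $\overline H$ and $A(\cdot,y_0)$. Indeed, regard $x_0$ and $y_0$ as two further variables, shared by the constraints and included in the row index. The gadget becomes an available function, and we compare only those rows in which these two variables take the base points as values.

\begin{proof}[Proof of Theorem \ref{thm:G}]
Apply $\cO$ to the gadget $(x,x',y)\mapsto H(x,y)H(x',y)$. For $x,x'\in X$, its rows are the products $H_xH_{x'}$. All of these have entry $1$ at $y_0$, so
\begin{equation}\label{eq:eqorth}
\text{any two of the vectors $H_xH_{x'}$, where $x,x'\in X$, are equal or orthogonal.}
\end{equation}
The rows $H_x=H_xH_{x_0}$ are among these vectors. So the distinct rows of $\bH$ are linearly independent, and their number is $r=\operatorname{rank}\bH$. The same argument for $(Y,X)$ shows that the distinct columns of $\bH$ are pairwise orthogonal and that there are $r$ of them.

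Consider the space of vectors in $\mathbb C^Y$ that take equal values at any two indices of equal columns. It has dimension $r$ and contains the rows of $\bH$, so the rows span it. Each $H_xH_{x'}$ is a nonzero vector of this space, and so it is not orthogonal to every row. By (\ref{eq:eqorth}), it equals a row.
\end{proof}

\section{Proof of Theorem \ref{thm:Q}}\label{sec:proof3}

Let $\Gamma$ be a finite Abelian group. For $a\in\Gamma$ and a character $\chi$, define a unitary operator on $\mathbb C^\Gamma$ by
\[
(W_{a,\chi}f)(g)=\chi(g)\,f(g+a).
\]

\begin{lemma}\label{lem:quad}
A function $f:\Gamma\to\mathbb C$ is quadratic if and only if, for all $a$ and $\chi$, the vectors $f$ and $W_{a,\chi}f$ are linearly dependent or orthogonal.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
For $g\in\Gamma_X$, let $n(g)$ be the number of $x\in X$ with $\pi(x)=g$. We saw that distinct columns of $\bH$ are orthogonal. Comparing each column with the column of ones and using (\ref{eq:allchars}), we get $\sum_g n(g)\chi(g)=0$ for every nontrivial character $\chi$. So $n$ is constant. The injective linear map $f\mapsto f\circ\pi$ from $\mathbb C^{\Gamma_X}$ to $\mathbb C^X$ therefore multiplies all inner products by the same positive number.

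Fix $d\ge1$ and consider the gadget
\[
R(x',y',x)=H(x,y')\sum_{z\in[m]}A(z,y_0)^d\sum_{y\in[m]}H(x,y)\,H(x',y)\,\overline{H(z,y)}.
\]
Let $x'\in X$ and $y'\in Y$. The row $R(x',y',\cdot)$ vanishes outside $X$. For $x\in X$, the inner sum is $\ip{H_xH_{x'}}{H_z}$. By (\ref{eq:eqorth}), it equals $|Y|$ if $z\in X$ and $\pi(z)=\pi(x)+\pi(x')$, and it equals $0$ otherwise. Writing $a=\pi(x')$ and $\chi=\beta(\cdot,\pi(y'))$, we obtain
\[
R(x',y',x)=|Y|\cdot(W_{a,\chi}P_{X,d})(\pi(x))\qquad\text{for all }x\in X.
\]
By (\ref{eq:allchars}), every pair $(a,\chi)$ arises in this way, and $(x',y')=(x_0,y_0)$ gives the identity operator. By $\cO$ and the first paragraph, $P_{X,d}$ and $W_{a,\chi}P_{X,d}$ are dependent or orthogonal for all $a$ and $\chi$. By Lemma \ref{lem:quad}, $P_{X,d}$ is quadratic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
We may assume $f\ne0$. Let $S$ be its support and fix $s\in S$.

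Suppose $f$ is quadratic, with $S=s+L$ and phase $q$. If $a\notin L$, then $f$ and $W_{a,\chi}f$ have disjoint supports. If $a\in L$, then both have support $S$, and
\[
(W_{a,\chi}f)(s+z)=\chi(s)q(a)\cdot\chi(z)b(z,a)\cdot f(s+z)\qquad\text{for all }z\in L.
\]
Here $z\mapsto\chi(z)b(z,a)$ is a character of $L$. If it is trivial, the two vectors are dependent. Otherwise they are orthogonal, since $|f|$ is constant on $S$.

For the converse, let $L$ be the subgroup $\{a\in\Gamma:S+a=S\}$, so that $s+L\subseteq S$. Take any $a\in S-s$. The function $g\mapsto f(g+a)\overline{f(g)}$ is nonzero at $s$, so one of its Fourier coefficients is nonzero. That is, $\ip{W_{a,\chi}f}{f}\ne0$ for some character $\chi$. By the hypothesis there is a $c\ne0$ such that
\begin{equation}\label{eq:eigen}
\chi(g)f(g+a)=c\,f(g)\qquad\text{for all }g\in\Gamma.
\end{equation}
Comparing supports gives $a\in L$. Hence $S=s+L$. Put $q(z)=f(s+z)/f(s)$ for $z\in L$. Dividing (\ref{eq:eigen}) at $g=s+z$ by (\ref{eq:eigen}) at $g=s$ gives
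\[
b(z,a)=\frac{f(s+z+a)\,f(s)}{f(s+z)\,f(s+a)}=\chi(z)^{-1}.
\]
So $b(\cdot,a)$ is a character for every $a\in L$. As $b$ is symmetric, it is a bicharacter.
\end{proof}

\section{Tractability: Proof of Theorem \ref{thm:tract}}\label{sec:tract}

We reduce $\eval(\bA)$ to the following lemma, which is proved in Section \ref{sec:gauss}.

\begin{lemma}\label{lem:gauss}
Fix a finite list of finite Abelian groups. Let $K$ be a direct product of $n$ groups from the list, and let $q$ be a quadratic phase on $K$, given by an oracle for its values. Then $\sum_{z\in K}q(z)$ can be computed in time polynomial in $n$.
\end{lemma}

\subsection{Reduction to a Quadratic Sum}

$Z_\bA$ is multiplicative over the components of $G$, and a vertex of degree $0$ contributes the factor $m$. So let $G=(V,E)$ be connected, with at least one edge. If $G$ is bipartite, fix its sides $V_1,V_2$ and write every edge $uv$ with $u\in V_1$.

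An assignment of nonzero weight maps $G$ into one component of the graph of $\bA$. Hence $Z_\bA(G)$ is a sum of one term $Z_{X,Y}$ for each block. If $X=Y$, this term collects the assignments that map $V$ into $X$. If $X\ne Y$, it collects those that map $V_1$ into $X$ and $V_2$ into $Y$, and it is zero when $G$ is not bipartite.

Let $X_v\in\{X,Y\}$ be the set into which $v$ is mapped. By (\ref{eq:H}) and (\ref{eq:beta}),
\[
A(x,y)=A(x_0,y_0)^{-1}\,A(x,y_0)\,A(y,x_0)\,\beta(\pi(x),\pi(y))\qquad\text{for }x\in X,\ y\in Y.
\]
Grouping the assignments $\xi$ according to the values $g_v=\pi(\xi(v))\in\Gamma_{X_v}$ gives
\begin{equation}\label{eq:groupsum}
Z_{X,Y}=A(x_0,y_0)^{-|E|}\sum_{(g_v)}\ \prod_{uv\in E}\beta(g_u,g_v)\prod_{v\in V}P_{X_v,\deg v}(g_v).
\end{equation}
We compute the table of each $P_{X_v,\deg v}$ from (\ref{eq:P}). If one of these functions is zero, then $Z_{X,Y}=0$. Otherwise, by $\cQ$, we can read off its support $s_v+L_v$ and its phase $q_v$. Substitute $g_v=s_v+z_v$, where $z\in K=\prod_vL_v$. The summand in (\ref{eq:groupsum}) becomes its value at $z=0$, multiplied by
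\[
q(z)=\prod_{v\in V}q_v(z_v)\prod_{uv\in E}\beta(z_u,s_v)\,\beta(s_u,z_v)\,\beta(z_u,z_v).
\]
Every factor is a quadratic phase on $K$. The first two factors of each edge are characters, and the third has the bicharacter $\beta(z_u,z'_v)\beta(z'_u,z_v)$, also when $u=v$. So $q$ is a quadratic phase, and it can be evaluated in polynomial time. Each $L_v$ is a subgroup of one of the fixed groups $\Gamma_X,\Gamma_Y$. Lemma \ref{lem:gauss} therefore computes $Z_{X,Y}$, which proves Theorem \ref{thm:tract}.

\subsection{Proof of Lemma \ref{lem:gauss}}\label{sec:gauss}

We follow the recursion in \cite[Lemma 2.8]{Zhou}. Let $N$ be a common multiple of the orders of the groups in the list, and let $b$ be the bicharacter of $q$. Then $b^N=1$ and $q^{2N}=1$. For $B\subseteq K$, write $S(B)=\sum_{z\in B}q(z)$. We show how to compute $S(a+L)$, given $a\in K$ and a subgroup $L$ specified by generators and by its order. Initially $a=0$ and $L=K$, with $O(n)$ generators.

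Suppose first that $b=1$ on all pairs of generators of $L$, equal or not. Then $z\mapsto q(a+z)/q(a)=q(z)b(a,z)$ is a character of $L$. We have $S(a+L)=|L|\,q(a)$ if this character is $1$ on every generator, and $S(a+L)=0$ otherwise.

In the remaining case, choose a generator $g$ for which the character $\chi=b(g,\cdot)$ of $K$ is nontrivial on $L$. Let $L'=L\cap\ker\chi$. The group $\chi(L)$ is cyclic of some order $k$ with $2\le k\le N$. Starting from $0$ and repeatedly adding generators, we list its elements with one preimage each, and so find $h\in L$ such that $\chi(h)$ generates it. For each generator $g_i$ of $L$, choose $t_i$ with $\chi(g_i)=\chi(h)^{t_i}$. Then $L'$ has order $|L|/k$ and is generated by $kh$ and the elements $g_i-t_ih$. The set $a+L$ is the union of the $k$ cosets $a+th+L'$, $0\le t<k$, and $\chi$ takes a different constant value on each.

For every integer $j$ we have $q(z+jg)=q(z)q(jg)\chi(z)^j$. Summing over a coset $c+L'$ gives
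\begin{equation}\label{eq:shift}
S(c+jg+L')=q(jg)\,\chi(c)^j\,S(c+L').
\end{equation}
Let $r\ge1$ be the order of $\chi(g)$, so that $rg\in L'$. Taking $j=r$ in (\ref{eq:shift}) shows that $S(c+L')=0$ unless
\begin{equation}\label{eq:survive}
q(rg)\,\chi(c)^r=1.
\end{equation}
If none of the $k$ cosets satisfies (\ref{eq:survive}), then $S(a+L)=0$. Otherwise let $c+L'$ be one that does. The $r$th roots of unity are the powers of $\chi(g)$. So among the $k$ cosets, those satisfying (\ref{eq:survive}) are exactly $c+jg+L'$ for $0\le j<r$. By (\ref{eq:shift}),
\[
S(a+L)=\Big(\sum_{j=0}^{r-1}q(jg)\,\chi(c)^j\Big)\,S(c+L'),
\]
and we continue with $c+L'$.

Each round at least halves the subgroup, adds one generator, and contributes a factor from a fixed finite set. There are at most $\log_2|K|=O(n)$ rounds, so the running time is polynomial. \qed

\section{Decidability in Polynomial Time: Proof of Theorem \ref{thm:decide}}\label{sec:decide}

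Conditions $\cN$ and $\cG$ are finite. The next lemma makes $\cQ$ finite as well.

\begin{lemma}\label{lem:finite}
Suppose $\bA$ satisfies $\cN$ and $\cG$, and let $(X,Y)$ be a block. If $P_{X,d}$ is quadratic for $1\le d\le m^6$, then it is quadratic for every $d\ge1$.
\end{lemma}

\begin{proof}
Fix $W=W_{a,\chi}$, write $P_d=P_{X,d}$, and put
\[
e_d=\ip{WP_d}{P_d}\Big(\big|\ip{WP_d}{P_d}\big|^2-\ip{P_d}{P_d}^2\Big).
\]
Since $W$ is unitary, the equality case of Cauchy--Schwarz shows that $e_d=0$ if and only if $P_d$ and $WP_d$ are dependent or orthogonal. By (\ref{eq:P}), each of $\ip{WP_d}{P_d}$, its conjugate, and $\ip{P_d}{P_d}$ is a linear combination, with coefficients independent of $d$, of the $d$th powers of the numbers
\[
A(x,y_0)\overline{A(x',y_0)},\qquad x,x'\in X.
\]
There are at most $m^2$ of these numbers, and none is zero. Hence $e_d=\sum_{\tau\in T}c_\tau\tau^d$, where $T$ is a set of at most $m^6$ nonzero numbers and the $c_\tau$ do not depend on $d$. By Lemma \ref{lem:quad}, $e_d=0$ for $1\le d\le m^6$. This Vandermonde system forces every $c_\tau$ to vanish, so $e_d=0$ for all $d$. As $a$ and $\chi$ were arbitrary, Lemma \ref{lem:quad} shows that every $P_d$ is quadratic.
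\end{proof}

Given $\bA$, the algorithm does the following.
\begin{enumerate}
\item Find the blocks, choose base points, and test $\cN$.
\item For each block, compute $\bH$ and test $\cG$. This also produces the map $\pi$ and the addition table of $\Gamma_X$, a group with at most $m$ elements.
\item For each block and each $d\le m^6$, compute $P_{X,d}$ and test Definition \ref{def:quad} directly. That is, if the support $S$ is nonempty, pick $s\in S$, check that $L=S-s$ is a subgroup, and check that $b(z+z',a)=b(z,a)b(z',a)$ for all $z,z',a\in L$.
\end{enumerate}
These steps use polynomially many field operations and equality tests in $\mathbb Q(\alpha)$; conjugation is needed only in the proof of Lemma \ref{lem:finite}. To bound the lengths of the numbers, represent each field element by the rational matrix of multiplication by it. Every number we compute comes from the entries of $\bA$ by a bounded number of layers of inversions and of sums or products with polynomially many terms. Each such layer increases the length of a rational matrix only polynomially.

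If all tests succeed, then $\eval(\bA)$ is in polynomial time by Lemma \ref{lem:finite} and Theorem \ref{thm:tract}. If one fails, then $\eval(\bA)$ is \#P-hard by Theorems \ref{thm:N}--\ref{thm:Q}. This proves Theorem \ref{thm:decide}.

\begin{thebibliography}{99}

\bibitem{BV} J. Bermejo-Vega and M. Van den Nest. Classical simulations of Abelian-group normalizer circuits with intermediate measurements. arXiv:1210.3637, 2012.

\bibitem{BG} A. Bulatov and M. Grohe. The complexity of partition functions. \emph{Theoretical Computer Science}, 348:148--186, 2005.

\bibitem{CC} J.-Y. Cai and X. Chen. Complexity of counting CSP with complex weights. \emph{Journal of the ACM}, 64(3), 2017. arXiv:1111.2384.

\bibitem{CCLL} J.-Y. Cai, X. Chen, R. Lipton, and P. Lu. On tractable exponential sums. arXiv:1005.2632, 2010.

\bibitem{CCL} J.-Y. Cai, X. Chen, and P. Lu. Graph homomorphisms with complex values: A dichotomy theorem. \emph{SIAM Journal on Computing}, 42(3):924--1029, 2013. arXiv:0903.4728.

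\bibitem{CCD} H. Chen, R. Curticapean, and H. Dell. The exponential-time complexity of counting (quantum) graph homomorphisms. In \emph{Graph-Theoretic Concepts in Computer Science (WG)}, 2019.

\bibitem{DG} M. Dyer and C. Greenhill. The complexity of counting graph homomorphisms. \emph{Random Structures and Algorithms}, 17:260--289, 2000.

\bibitem{GGJT} L. A. Goldberg, M. Grohe, M. Jerrum, and M. Thurley. A complexity dichotomy for partition functions with mixed signs. \emph{SIAM Journal on Computing}, 39(7):3336--3402, 2010.

\bibitem{GT} M. Grohe and M. Thurley. Counting homomorphisms and partition functions. arXiv:1104.0185, 2011.

\bibitem{HN} P. Hell and J. Ne\v{s}et\v{r}il. On the complexity of $H$-coloring. \emph{Journal of Combinatorial Theory, Series B}, 48:92--110, 1990.

\bibitem{LM} C. Liu and B. Meng. From block orthogonality to decidability in complex-weighted counting CSP. arXiv:2608.14845, 2026.

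\bibitem{PB} J. S. Provan and M. O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM Journal on Computing}, 12(4):777--788, 1983.

\bibitem{Zhou} Y. Zhou. A dichotomy for complex-valued Holant problems on every finite domain. arXiv:2612.25884, 2026.

\bibitem{Framework} \emph{A classification framework for complex-valued Holant problems on arbitrary finite fields}. Preprint, arXiv:2612.24187.

\bibitem{Entropy} \emph{Reflected entropy and the Holant dichotomy}. Preprint, arXiv:2612.48959.

\end{thebibliography}

\end{document}
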